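\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Localized states of a strained discrete honeycomb lattice:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slowly varying strain of a honeycomb lattice acts on waves near a Dirac point like a magnetic field. For strains that are invariant along the armchair direction, the main theorem of Li and Weinstein asserts that each eigenpair in the gap of an effective Dirac operator produces an eigenpair of the tight-binding Hamiltonian. We give a short real-space treatment, based on Taylor's formula, linear interpolation and the spectral theorem. It shows that the theorem needs a correction, because both Dirac points contribute at the same parallel quasi-momentum. We prove the eigenvalue assertion for every level in the gap, with a sharper error and one hypothesis fewer. We prove the eigenfunction assertion for the zero mode and for every level that is not shared by the two Dirac points. For shared nonzero levels we show that it is false in general, and we prove the two-valley statement that replaces it.
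\end{abstract}

\tableofcontents

\section{Introduction}

The two dispersion surfaces of the honeycomb tight-binding model meet conically at two inequivalent quasi-momenta $\mathbf K$ and $\mathbf K'$, called Dirac points or \emph{valleys}. Envelopes of wave packets near either one obey a Dirac equation, to which a non-uniform strain adds a vector potential \cite{CN}. Li and Weinstein \cite{LW} studied whether the bound states of this continuum equation correspond to true bound states of the lattice. Their argument passes through Poisson summation, a splitting into near and far quasi-momenta, exponential dichotomies and a Lyapunov--Schmidt reduction.

This article gives a proof that needs none of these. We cannot prove \cite[Theorem 5.1]{LW} word for word, since one case of it is false. We prove a corrected theorem and show that a correction is unavoidable.

\subsection{The strained tight-binding model}

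A wave function assigns amplitudes $\psi_{m,n}=(\psi^A_{m,n},\psi^B_{m,n})^T$ to the two sites of each cell $(m,n)\in\Z^2$. The site at $\mathbf x$ is displaced by $(0,d(\delta x_1))^T$, where $0<\delta\ll1$. Let $t_1\in\R$ be the derivative of the hopping coefficient with respect to bond length, and put
\[
h=\tfrac{\sqrt3}{2}\,\delta,\qquad g=\tfrac{\sqrt3}{4}\,t_1d'.
\]
The Hamiltonian of \cite{LW} is then given by
\begin{equation}\label{eq:H}
(H^\delta\psi)^A_{m,n}=\big(1+\delta g(hm)\big)\psi^B_{m,n}+\psi^B_{m+1,n+1}+\big(1-\delta g(hm)\big)\psi^B_{m+2,n+1},
\end{equation}
with the adjoint expression in $\psi^A$ for $(H^\delta\psi)^B$. One looks for eigenstates in $l^2_k$, the space of wave functions that are square summable in $m$ and satisfy $\psi_{m,n+1}=e^{i\delta k}\psi_{m,n}$. Here $k=k_\parallel$ is fixed.

\subsection{Summary of results}

The valley $\mathbf K$ is described by a one-dimensional Dirac operator $\cD(k)$, and the valley $\mathbf K'$ by the complex conjugate of $\cD(-k)$. Let $E_1$ be an eigenvalue in the gap of $\cD(k)$. We call it \emph{resonant} if it is nonzero and is also an eigenvalue of $\cD(-k)$.
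\begin{itemize}
\item $H^\delta$ always has an $l^2_k$-eigenvalue $\delta E_1+O(\delta^3)$. The second-order coefficient $E_2$ of \cite{LW} is always zero.
\item If $E_1$ is not resonant, an eigenstate lies within $O(\delta)$ of the $\mathbf K$ wave packet. This is the full conclusion of \cite[Theorem 5.1]{LW}.
\item If $E_1$ is resonant, there are two eigenstates, and up to $O(\delta)$ they are combinations of a $\mathbf K$ packet and a $\mathbf K'$ packet. The conclusion of \cite{LW} can fail only through a nonzero splitting of their energies that is smaller than every power of $\delta$.
\item This failure does occur. For even $d$ it is generic at the nonzero levels (Proposition \ref{prop:false}).
\end{itemize}

\subsection{Related work}

The model, the operator $\cD(k)$ and the formal expansion come from \cite{LW}, whose proof follows the scheme of \cite{FLW}. Drouot and Weinstein \cite{DW} showed that armchair edges in continuum honeycomb media are governed by a direct sum of two Dirac operators, one for each valley. We borrow that structure. Combining quasimodes with an eigenvalue count is the approach of \cite{DFW,DW}, where the count comes from a resolvent expansion. Li and Weinstein themselves suggest a quasimode approach for showing that all localized states arise from the Dirac operator; see Remark \ref{rem:all}.

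Our simplification lies in the count. It uses a factorization of $1+S+S^2$, where $S$ is the shift, and a duality argument of the Aubin--Nitsche kind, as applied to indefinite problems by Schatz \cite{Schatz}. For continuum limits of lattice operators, and the effect of additional zeros of the symbol, see \cite{NT,CGJ}. Wave packet dynamics and approximate eigenfunctions in more general slowly varying media are treated in \cite{BCMQ,Meng}. The category argument of Section \ref{sec:false} follows the classical proofs of generic simplicity of eigenvalues \cite{U}.

\subsection{Future directions}
\begin{enumerate}
\item Our counterexamples come from Baire's theorem. We do not decide whether the nonzero levels split for a prescribed even profile, such as the regularized quadratic one in \cite{LW}.
\item It would be interesting to find the size of the splitting when $d$ is analytic.
\end{enumerate}

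\subsection{Outline of the article}

Section \ref{sec:1d} reduces the problem to one dimension and establishes what we need about $\cD(k)$. The main theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:false} contains the counterexamples and plays no part in that proof.

\subsection{Notation and conventions}
\begin{enumerate}[(1)]
\item We put $\omega=e^{2\pi i/3}$, $U=\diag(e^{-i\pi/6},e^{i\pi/6})$, $(Su)_m=u_{m+1}$ and $\partial=d/dx$. The $\sigma_j$ are the Pauli matrices.
\item Unlabelled norms are those of $l^2(\Z)$ or $L^2(\R)$, and inner products are antilinear in the first slot. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\delta\in(0,1)$.
\item The conjugate of an operator $M$ is $\overline Mf=\overline{M\bar f}$. Functions in $C_b^\infty$ are bounded together with all their derivatives.
\item Besides the spectral theorem and Baire's theorem, we use two textbook facts. First, adding a bounded potential that vanishes at infinity does not change the essential spectrum of $-\partial^2+V$ with $V$ bounded (Weyl's theorem \cite{RS}). Second, and only in Section \ref{sec:false}: a bounded self-adjoint perturbation moves the spectrum of a self-adjoint operator by at most its norm, and the spectral projection of a group of eigenvalues varies smoothly, with constant rank, as long as the group stays isolated \cite{Kato}.
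\end{enumerate}

\section{The $l^2_k$-eigenvalue problem and the effective Dirac operator}\label{sec:1d}

Throughout, $d$ is real and
\begin{equation}\label{eq:hyp}
d'\in C_b^\infty(\R),\qquad \lim_{x\to\pm\infty}d'(x)=\pm d_\infty,\qquad a:=\tfrac34|t_1d_\infty|-\tfrac12|k|>0 .
\end{equation}
These are the hypotheses of \cite[Theorem 5.1]{LW}, except that we omit the condition $d'\mp d_\infty\in L^1(\R_\pm)$.

The substitution $\psi_{m,n}=e^{i\delta k(n-m/2)}u_m$ identifies $l^2_k$ with $l^2(\Z;\C^2)$. It turns \eqref{eq:H} into the bounded self-adjoint operator
\begin{equation}\label{eq:L}
H^\delta(k)=\begin{pmatrix}0&L\\L^*&0\end{pmatrix},\qquad
L=\big(1+\delta g(hm)\big)+e^{i\delta k/2}S+\big(1-\delta g(hm)\big)S^2 .
\end{equation}
Note that $\overline{H^\delta(-k)}=H^\delta(k)$. The effective Dirac operator, self-adjoint on $H^1(\R;\C^2)$, is
\[
\cD(k)=\tfrac32\big(-i\sigma_1\partial+\kappa\sigma_2\big)=\begin{pmatrix}0&Q_1\\Q_1^*&0\end{pmatrix},\qquad
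Q_1=-\tfrac{3i}2(\partial+\kappa),\qquad \kappa=\tfrac k3-\tfrac{t_1}2d' .
\]

\begin{lemma}\label{lem:dirac}
The following hold for both $\cD=\cD(k)$ and $\cD=\cD(-k)$.
\begin{enumerate}[(a)]
\item The spectrum in $(-a,a)$ consists of isolated simple eigenvalues. Up to a phase, each eigenfunction is $(-i\alpha,\beta)^T$ with $\alpha,\beta$ real.
\item For fixed $E$ and $s=0,1,\dots$, we have $\|F\|_{H^{s+1}}\lesssim\|(\cD-E)F\|_{H^s}+\|F\|$. In particular, eigenfunctions lie in every $H^s$.
\item Zero is an eigenvalue. Its eigenfunction has only one nonzero component, and this is the same component for $k$ and $-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\cD^2=\frac94(-\partial^2+\kappa^2+\kappa'\sigma_3)$. Since $\kappa$ converges at $\pm\infty$ and $\kappa''$ is bounded, $\kappa'\to0$. So each potential $V=\frac94(\kappa^2\pm\kappa')$ differs from $\max(V,a^2)$ by a function vanishing at infinity. By Weyl's theorem, $\cD^2$ has no essential spectrum below $a^2$.

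For $\Psi=(-i\alpha,\beta)^T$, the equation $\cD\Psi=E\Psi$ is the real, trace-free system
\begin{equation}\label{eq:ode}
\alpha'=\kappa\alpha-\tfrac23E\beta,\qquad \beta'=\tfrac23E\alpha-\kappa\beta .
\end{equation}
The Wronskian of two $L^2$ solutions is constant and integrable, hence zero. Thus $E$ is simple, and $(\alpha,\beta)$ can be taken real.

(b) Solve for $F'$ in terms of $(\cD-E)F$ and $F$, and differentiate.

(c) For $E=0$, \eqref{eq:ode} has the solutions $(e^{\int_0^x\kappa},0)$ and $(0,e^{-\int_0^x\kappa})$. Since $a>0$, the sign of $\kappa(\pm\infty)$ is that of $\mp t_1d_\infty$. So exactly one of the two is in $L^2$, and the sign of $t_1d_\infty$ decides which.
\end{proof}

\section{Main theorem: localized states from two valleys}\label{sec:main}

Let $E_1\in(-a,a)$ be an eigenvalue of $\cD(k)$, with eigenfunction $\Psi_0$ of norm one. As in the proof in \cite{LW} (see Proposition 7.3 there), only eigenvalues in this gap are considered. Set $N=2$ if $E_1$ is also an eigenvalue of $\cD(-k)$, with normalized eigenfunction $\widetilde\Psi_0$, and $N=1$ otherwise. The $\mathbf K$ wave packet and, when $N=2$, the $\mathbf K'$ wave packet are
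\[
(w_+)_m=\sqrt h\,\omega^mU\Psi_0(hm),\qquad (w_-)_m=\overline{\sqrt h\,\omega^mU\widetilde\Psi_0(hm)} .
\]
The conclusion of \cite[Theorem 5.1]{LW} is that, for all small $\delta$, $H^\delta(k)$ has an eigenpair $(u^\delta,E^\delta)$ with
\begin{equation}\label{eq:S}
\|u^\delta-w_+\|\lesssim\delta,\qquad E^\delta=\delta E_1+\delta^2\mu(\delta),\qquad \lim_{\delta\to0}\mu(\delta)=E_2 .
\end{equation}
In the notation of \cite{LW}, $w_+$ is the leading term of the ansatz and $\|u^\delta-w_+\|=\|\delta^{3/2}\eta\|$. The constant is $E_2=\ip{\Psi_0}{\cD_2(k)\Psi_0}$, where
\begin{equation}\label{eq:Q2}
\cD_2(k)=\begin{pmatrix}0&Q_2\\Q_2^*&0\end{pmatrix},\qquad
Q_2=\tfrac{k^2}8-\Big(\sqrt3e^{-i\pi/3}g+\tfrac{\sqrt3}4ik\Big)\partial+\Big(\tfrac32e^{-i\pi/3}-\tfrac38\Big)\partial^2 .
\end{equation}
The operator $\cD_2(k)$ is written $-\mathcal R_2$ in \cite{LW}.

\begin{theorem}\label{thm:main}
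Assume \eqref{eq:hyp}. There are $r,\delta_0>0$ such that the following hold for $0<\delta<\delta_0$.
\begin{enumerate}[(a)]
\item The spectrum of $H^\delta(k)$ in $[\delta(E_1-r),\delta(E_1+r)]$ consists of exactly $N$ eigenvalues, counted with multiplicity. Each equals $\delta E_1+O(\delta^3)$, and $E_2=0$.
\item If $N=1$ or $E_1=0$, then \eqref{eq:S} holds. If $E_1=0$, then $E^\delta=0$.
\item If $N=2$, the normalized eigenvectors in (a) lie within $O(\delta)$ of $\operatorname{span}(w_+,w_-)$, and $w_\pm$ lie within $O(\delta)$ of the span of these eigenvectors. Moreover, \eqref{eq:S} holds if there is an integer $p\geq1$ such that, for each small $\delta$, the two eigenvalues either coincide or differ by at least $\delta^p$.
\end{enumerate}
\end{theorem}

\begin{remark}[The second valley]\label{rem:gap}
Lemma 7.1(i) of \cite{LW} relies on the multiplier $\Gamma_1$ vanishing only at the origin of the Brillouin interval $|\xi|\le2\pi/\sqrt3$. At $\delta=0$, however, $\Gamma_1=e^{i\pi/3}(1+z+z^2)$ with $z=\omega e^{i\sqrt3\xi/2}$, and this also vanishes at $\xi=4\pi/(3\sqrt3)$. That zero is $\mathbf K'$, and the far-momentum lower bound fails there.

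If $d$ is even, then $\sigma_3\Psi_0(-x)$ is an eigenfunction of $\cD(-k)$ with eigenvalue $E_1$, so $N=2$ for every level. This agrees with the doubled eigenvalues reported in \cite[Section 6]{LW}.
\end{remark}

\paragraph{Sketch of the proof} Let $T$ be the map that turns a pair of envelopes, one for each valley, into a lattice function. In Step 1, Taylor's formula shows that $T$ almost intertwines $\delta^{-1}H^\delta(k)$ with the pair of Dirac operators. In Step 2, interpolation shows that every state of energy $O(\delta)$ is the image under $T$ of envelopes bounded in $H^1$. In Step 3 we deduce that the wave packets exhaust the spectral subspace near $\delta E_1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\cA=\delta^{-1}H^\delta(k)$ and $\bD=\cD(k)\oplus\overline{\cD(-k)}$. For $F=(F_+,F_-)\in H^1(\R;\C^2\oplus\C^2)$ define
\[
(TF)_m=\sqrt h\,\big(\omega^mUF_+(hm)+\bar\omega^m\overline UF_-(hm)\big).
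\]

\subsection{Step 1: from envelopes to the lattice}

On an interval $J$, a function $f$ differs from its mean by at most $\int_J|f'|$. Summing over the intervals $[3hj,3h(j+1)]$ gives, for $f,f'\in L^1$ and $\zeta^3=1$,
\begin{equation}\label{eq:riemann}
\Big|h\sum_m\zeta^mf(hm)-\frac{1+\zeta+\zeta^2}{3}\int f\Big|\le3h\|f'\|_{L^1}.
\end{equation}
Apply this to $\ip{TF}{TG}$, with $\zeta=1$ for the terms within one valley and $\zeta=\omega^{\pm1}$ for the cross terms. We obtain
\begin{equation}\label{eq:iso}
|\ip{TF}{TG}-\ip FG|\lesssim\delta\|F\|_{H^1}\|G\|_{H^1},\qquad\text{and hence}\qquad\|TF\|\lesssim\|F\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:taylor}
There are differential operators $\bD_j=\cD_j(k)\oplus\overline{\cD_j(-k)}$ of order at most $j$, with $C_b^\infty$ coefficients, such that for each $p\ge1$
\begin{equation}\label{eq:taylor}
\Big\|\cA TF-\sum_{j=1}^p\delta^{j-1}T\bD_jF\Big\|\lesssim\delta^p\|F\|_{H^{p+1}} .
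\end{equation}
Here $\bD_1=\bD$, and $\cD_2$ is given by \eqref{eq:Q2}. If $\bD F=EF$ with $|E|<a$, then $\ip F{\bD_2F}=0$.
\end{lemma}

\begin{proof}
Since $\overline{H^\delta(-k)}=H^\delta(k)$, it is enough to treat $F_-=0$. By \eqref{eq:L}, $H^\delta(k)$ then acts on the envelope $F_+$ exactly as $\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$, where
\[
(Mf)(x)=e^{i\pi/3}\big(1+\delta g(x)\big)f(x)-e^{i\delta k/2}f(x+h)+e^{-i\pi/3}\big(1-\delta g(x)\big)f(x+2h).
\]
Expanding in $\delta$ gives $M=\delta Q_1+\delta^2Q_2+\cdots$, and $M^*$ has the adjoint coefficients. In both cases, Taylor's formula bounds the remainder after order $p$ at the point $x$ by a constant times
\[
\delta^{p+1}\sum_{j\le p}|f^{(j)}(x)|+\delta^p\int_{x-2h}^{x+2h}|f^{(p+1)}| .
\]
Put $x=hm$ and multiply by $\sqrt h$. The resulting sequence has norm $\lesssim\delta^{p+1}\|f\|_{H^{p+1}}$, by \eqref{eq:iso} for the first term and Cauchy--Schwarz for the second. Dividing by $\delta$ gives \eqref{eq:taylor}.

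For the last claim, take $F_+=(-i\alpha,\beta)^T$ with $\alpha,\beta$ real, and write
\[
Q_2=\tfrac{\sqrt3}2Q_1\partial+\Big(\tfrac{k^2}8-\tfrac{\sqrt3}2g\partial+\tfrac38\partial^2\Big).
\]
The bracket is a real operator, so it contributes nothing to $\ip{F_+}{\cD_2F_+}=2\operatorname{Re}\ip{-i\alpha}{Q_2\beta}$. Since $Q_1^*(-i\alpha)=E\beta$, the other term contributes $\sqrt3E\int\beta\beta'=0$.
\end{proof}

\subsection{Step 2: from the lattice to envelopes}

\begin{lemma}\label{lem:lift}
Every $u\in l^2(\Z;\C^2)$ can be written as $u=TF$ with $\|F\|_{H^1}\lesssim\|u\|+\|\cA u\|$.
\end{lemma}

\begin{proof}
Both $L$ and $S^2L^*$ are within $O(\delta)$ of $1+S+S^2=(S-\omega)(S-\bar\omega)$ in norm. Hence
\begin{equation}\label{eq:apriori}
\|(S-\omega)(S-\bar\omega)u\|\lesssim\delta\big(\|u\|+\|\cA u\|\big).
\end{equation}
Split $u=u^++u^-$, where
\[
u^+=\frac{(S-\bar\omega)u}{\omega-\bar\omega},\qquad u^-=\frac{(S-\omega)u}{\bar\omega-\omega}.
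\]
Let $F_\pm$ be the continuous piecewise linear functions, with nodes at $h\Z$, for which $T(F_+,0)=u^+$ and $T(0,F_-)=u^-$. Then
\[
\|F_\pm\|\le\|u^\pm\|\lesssim\|u\|,\qquad\|F_\pm'\|=h^{-1}\|(S-\omega^{\pm1})u^\pm\|,
\]
and \eqref{eq:apriori} bounds the last quantity.
\end{proof}

\subsection{Step 3: the spectral subspace}

\begin{proposition}\label{prop:key}
Let $|E|<a$ and $\cN=\ker(\bD-E)$, possibly $\{0\}$. Fix a sufficiently small $r>0$, and let $P$ be the spectral projection of $\cA$ for $[E-r,E+r]$. For small $\delta$, the map $PT:\cN\to\Ran P$ is bijective and
\begin{equation}\label{eq:close}
\|PTF-TF\|\lesssim\delta\|F\|\qquad(F\in\cN).
\end{equation}
All eigenvalues of $\cA$ on $\Ran P$ are $E+O(\delta^2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dirac}, $\cN$ is finite dimensional and lies in every $H^s$. For $F\in\cN$, \eqref{eq:taylor} gives $\|(\cA-E)TF\|\lesssim\delta\|F\|$. The spectral theorem gives $\|(1-P)v\|\le r^{-1}\|(\cA-E)v\|$ for all $v$, and \eqref{eq:close} follows. Together with \eqref{eq:iso}, it shows that $\|PTF\|=(1+O(\delta))\|F\|$. So $PT$ is injective on $\cN$.

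For surjectivity, let $u\in\Ran P$ be orthogonal to $PT\cN$, and therefore to $T\cN$. In this paragraph the constants are also independent of $r\le1$. Since $\|(\cA-E)u\|\le r\|u\|$, Lemma \ref{lem:lift} gives $u=TF$ with $\|F\|_{H^1}\lesssim\|u\|$. By Lemma \ref{lem:dirac}(a), $\bD-E$ has a bounded inverse on $\cN^\perp$. Using part (b) of that lemma, we can thus write
\[
F=F_0+(\bD-E)G,\qquad F_0\in\cN,\qquad\|G\|_{H^2}\lesssim\|F\|_{H^1}\lesssim\|u\|.
\]
Now \eqref{eq:taylor} with $p=1$ and \eqref{eq:iso} yield
\[
\|u\|^2=\ip u{T(\bD-E)G}=\ip{(\cA-E)u}{TG}+O(\delta)\|u\|^2\lesssim(r+\delta)\|u\|^2 .
\]
For small $r$ and $\delta$ this forces $u=0$.

Finally, let $u=PTF$ be an eigenvector with eigenvalue $\lambda$, where $F\in\cN$ and $\|F\|=1$. Both $u-TF$ and $(\cA-E)TF$ are $O(\delta)$. So, by \eqref{eq:taylor} with $p=2$ and \eqref{eq:iso},
\[
(\lambda-E)\|u\|^2=\ip u{(\cA-E)TF}=\ip{TF}{(\cA-E)TF}+O(\delta^2)=\delta\ip F{\bD_2F}+O(\delta^2).
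\]
The last inner product vanishes by Lemma \ref{lem:taylor}.
\end{proof}

\paragraph{Completion of the proof of Theorem \ref{thm:main}} Take $E=E_1$. Then $\dim\cN=N$, and $T\cN$ is spanned by $w_+$ if $N=1$ and by $w_\pm$ if $N=2$. Proposition \ref{prop:key} and Lemma \ref{lem:taylor} give (a) and the first sentence of (c). They also give \eqref{eq:S}, with $u^\delta=Pw_+$, whenever $\cA$ is a multiple of the identity on $\Ran P$. This covers $N=1$, as well as two coinciding eigenvalues.

Suppose $E_1=0$. Since $\sigma_3\cA=-\cA\sigma_3$, the projection $P$ commutes with $\sigma_3$. By Lemma \ref{lem:dirac}(c), $T\cN$ is supported on one sublattice, and hence so is $\Ran P=PT\cN$. The operator $\cA$ preserves $\Ran P$ and exchanges the sublattices, so it vanishes on $\Ran P$. This proves (b).

It remains to treat, in (c), orthonormal eigenvectors $u_1,u_2$ of $\cA$ whose eigenvalues satisfy $|\lambda_1-\lambda_2|\ge\delta^p$. For $j=1,\dots,p$ solve
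\[
(\cD(k)-E_1)\Psi_j=\sum_{i=1}^j\big(E_{i+1}-\cD_{i+1}(k)\big)\Psi_{j-i},
\]
choosing the number $E_{j+1}$ to make the right side orthogonal to $\Psi_0$. By Lemma \ref{lem:dirac}, each $\Psi_j$ exists and lies in every $H^s$. Put $w=\sum_{j=0}^p\delta^jT(\Psi_j,0)$ and $\lambda=\sum_{j=0}^p\delta^jE_{j+1}$. Then $w=w_++O(\delta)$, and \eqref{eq:taylor} gives $\|(\cA-\lambda)w\|\lesssim\delta^{p+1}$. One eigenvalue, say $\lambda_2$, is at distance at least $\delta^p/2$ from $\lambda$, so $\ip{u_2}w=O(\delta)$. With \eqref{eq:close}, this gives $w_+=\ip{u_1}{w_+}u_1+O(\delta)$, and \eqref{eq:S} follows. \qed

\begin{remark}[There are no other states in the gap]\label{rem:all}
A compact subset of $(-a,a)$ is covered by finitely many of the intervals in Proposition \ref{prop:key}. So, for small $\delta$, the spectrum of $\cA$ in that set consists of eigenvalues within $O(\delta^2)$ of those of $\cD(k)$ and $\cD(-k)$. Away from the gap edges, this answers the second question in \cite[Section 1.4]{LW}.
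\end{remark}

\section{Resonant levels: the single-valley conclusion can fail}\label{sec:false}

For even $d$, a reflection of the lattice exchanges the valleys. An eigenvector with a simple eigenvalue is then even or odd, and so has equal weight in both valleys. We show that simple eigenvalues do occur.

\begin{proposition}\label{prop:false}
Assume \eqref{eq:hyp}, let $d$ be even, and let $E_1\in(-a,a)$ be a nonzero eigenvalue of $\cD(k)$. Fix $b>0$ with $d'(b)\ne0$. Let $X$ be the Fr\'echet space of real, odd, smooth functions supported in $[-b,b]$.

There is an open neighborhood $\mathcal B$ of $0$ in $X$ such that, for all $\phi\in\mathcal B$ outside a meagre set, \eqref{eq:S} is false for the profile $d'+\phi$ and its Dirac eigenvalue $E_\phi$ near $E_1$. Indeed, along a sequence $\delta\to0$, every eigenvector with eigenvalue $\delta E_\phi+o(\delta)$ is at distance at least $1/\sqrt2-O(\delta)$ from $w_+$.
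\end{proposition}

For example, take $t_1=-2$, $d'=2\tanh x$ and $k=0$, so that $a=3$. Then $\alpha=\sech x$ and $\beta=\sqrt3\sech x\tanh x$ solve \eqref{eq:ode} with $E=3\sqrt3/2$. The profiles $d'+\phi$ satisfy every hypothesis of \cite[Theorem 5.1]{LW}, including the integrability condition.

\begin{proof}
Take $r$ as in Proposition \ref{prop:key}, so small that $[E_1-r,E_1+r]$ lies in $(-a,a)\setminus\{0\}$ and contains no other eigenvalue of $\bD$. Let $I=(E_1-r/2,E_1+r/2)$ and $\mathcal B=\{\phi\in X:|t_1|\|\phi\|_\infty<r/4\}$. Replacing $d'$ by $d'+\phi$ changes $\cA$ and $\cD(k)$ by at most $|t_1|\|\phi\|_\infty$ in norm. Hence there is $\delta_1>0$ with the following property. For all $\phi\in\mathcal B$ and $\delta<\delta_1$, the spectrum of the perturbed operator $\cA_\phi$ in $I$ consists of two eigenvalues $\lambda_1\le\lambda_2$, continuous in $\phi$. Likewise, the perturbed Dirac operator has exactly one eigenvalue $E_\phi\in I$. Write $(-i\alpha,\beta)^T$ for its normalized eigenfunction, with $\alpha,\beta$ real, and $w$ for its $\mathbf K$ wave packet.

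\emph{Simple eigenvalues contradict \eqref{eq:S}.} Define the unitary involution $(Ru)_m=(u^A_{-m},u^B_{2-m})^T$. Since $d'+\phi$ is odd, \eqref{eq:L} shows that $R$ commutes with $\cA_\phi$. Also $Rw=T(0,F_-)$ with $\|F_-\|_{H^1}\lesssim1$, so \eqref{eq:iso} gives
\begin{equation}\label{eq:Rw}
\ip{Rw}w=O(\delta).
\end{equation}
If $\lambda_1\ne\lambda_2$, every eigenvector $u$ for either eigenvalue has $Ru=\pm u$. Therefore
\[
2\|w-u\|\ge\|w\mp Rw\|=\sqrt2+O(\delta).
\]
It thus suffices to show that each of the relatively closed sets
\[
Z_n=\{\phi\in\mathcal B:\ \lambda_1=\lambda_2\text{ for all }\delta<\delta_1/n\},\qquad n\ge1,
\]
has empty interior. Their union is then meagre, and by Baire's theorem its complement is dense in $\mathcal B$.

\emph{A double eigenvalue cannot persist.} Suppose $\phi$ is an interior point of $Z_n$. Fix $\chi\in X$, and for $\delta<\delta_1/n$ let $\gamma(x)=\chi(x)\cos(2\pi x/(3h))$, which lies in $X$. Adding $s\gamma$ to $g$ changes $\cA_\phi$ to $\cA_\phi+sW$. Here $W$ is self-adjoint and off-diagonal, with upper right entry $\gamma(hm)(1-S^2)$, so $\|W\|\le2\|\chi\|_\infty$.

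For small $s$ the eigenvalue in $I$ remains double. That is, $(\cA_\phi+sW)P(s)=\lambda(s)P(s)$, where $P(s)$ is the spectral projection for $I$. Differentiate at $s=0$ and multiply on the left by $P=P(0)$. This gives $PWP=\lambda'(0)P$, and in particular $|\lambda'(0)|\le\|W\|$. As in \eqref{eq:close}, $Pw=w+O(\delta)$. Since $R$ commutes with $P$, \eqref{eq:Rw} now implies
\begin{equation}\label{eq:RWw}
\ip{Rw}{Ww}=O(\delta).
\end{equation}
On the other hand, using that $\gamma$ is odd and then \eqref{eq:riemann}, we compute
\begin{align*}
\ip{Rw}{Ww}&=2\operatorname{Re}\sum_m\gamma(hm)\,\overline{w^A_{-m}}\,\big(w^B_m-w^B_{m+2}\big)\\
&=-\sqrt3\operatorname{Re}\Big(h\sum_m(1+\omega^m)\chi(hm)\alpha(-hm)\beta(hm)\Big)+O(\delta)\\
&=-\sqrt3\int\chi(x)\alpha(-x)\beta(x)\,dx+O(\delta).
\end{align*}
By \eqref{eq:RWw}, the integral vanishes for every $\chi\in X$. So $\alpha(-x)\beta(x)$ is even on $[-b,b]$.

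Write $(\alpha,\beta)=\rho(\cos\theta,\sin\theta)$ with $\rho>0$ and $\theta$ smooth. On $[-b,b]$ we have $\sin(\theta(x)-\theta(-x))=0$, so $\theta$ is even there by continuity. By \eqref{eq:ode},
\[
\theta'=\tfrac23E_\phi-\kappa\sin2\theta,\qquad\kappa=\tfrac k3-\tfrac{t_1}2(d'+\phi).
\]
The even part of this equation reads $k\sin2\theta=2E_\phi\ne0$. Hence $\theta$ is constant and $\sin2\theta\ne0$. The odd part then gives $d'+\phi=0$ on $[-b,b]$, which is false at $x=b$.
\end{proof}

\section{Summary and conclusion}

For strains invariant along the armchair direction, the low-energy spectrum of $H^\delta$ on $l^2_k$ is described by $\cD(k)\oplus\overline{\cD(-k)}$. A Taylor estimate and an interpolation estimate suffice to prove this. They give the eigenvalue asymptotics of \cite{LW} for every level in the gap, and its eigenfunction asymptotics for every non-resonant level, including the zero mode. At resonant levels the eigenstates may mix the two valleys, and Theorem \ref{thm:main}(c) takes the place of the single-valley statement.

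\begin{thebibliography}{99}
\bibitem{BCMQ} G. Bal, P. Cazeaux, D. Massatt and S. Quinn, Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation, arXiv:2602.08073.
\bibitem{CN} A. H. Castro Neto, F. Guinea, N. M. R. Peres, K. S. Novoselov and A. K. Geim, The electronic properties of graphene, \emph{Rev. Mod. Phys.} 81 (2009), 109--162.
\bibitem{CGJ} H. Cornean, H. Garde and A. Jensen, Discrete approximations to Dirac operators and norm resolvent convergence, \emph{J. Spectr. Theory} 12 (2022), 1589--1622.
\bibitem{DFW} A. Drouot, C. L. Fefferman and M. I. Weinstein, Defect modes for dislocated periodic media, \emph{Comm. Math. Phys.} 377 (2020); arXiv:1810.05875.
\bibitem{DW} A. Drouot and M. I. Weinstein, Edge states and the valley Hall effect, \emph{Adv. Math.} 368 (2020); arXiv:1910.03509.
\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein, Topologically protected states in one-dimensional systems, \emph{Mem. Amer. Math. Soc.} 247 (2017).
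\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{LW} X. Li and M. I. Weinstein, Pseudo-magnetism in a strained discrete honeycomb lattice, arXiv:2603.27503.
\bibitem{Meng} L. Meng, Approximate eigenfunctions for some aperiodic crystals, arXiv:2607.08320.
\bibitem{NT} S. Nakamura and Y. Tadano, On a continuum limit of discrete Schr\"odinger operators on square lattice, \emph{J. Spectr. Theory} 11 (2021), 355--367.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\bibitem{Schatz} A. H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, \emph{Math. Comp.} 28 (1974), 959--962.
\bibitem{U} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.
\end{thebibliography}
\end{document}
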